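\documentclass{amsart}

\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\alb}{alb}
\DeclareMathOperator{\Nm}{Nm}

\newtheorem{theorem}{Theorem}
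\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Algebraic families in Tate--Shafarevich groups]{Algebraic families of elements of every order in the\\ Tate--Shafarevich groups of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n \geq 2$ be an integer. We construct a number field $K$ and a non-isotrivial pencil of genus $1$ curves over $K$ whose fibre above every point of $\bbP^1(K)$ is smooth, everywhere locally soluble, and of period $n$. Colliot-Th\'el\`ene and Poonen found such a pencil for $n = 3$. When $n = 5$ we can take $K = \bbQ$. The main ingredient is a deformation theorem, valid for abelian varieties of any dimension, which moves a finite subgroup of a Tate--Shafarevich group along a rational curve while controlling its Cassels--Tate pairing.
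\end{abstract}

\maketitle

\section{Introduction}

For an abelian variety $A$ over a number field $K$, the Tate--Shafarevich group $\Sha(A/K) \subset H^1(K, A)$ consists of the classes of those torsors which have a point over each completion $K_v$. An everywhere locally soluble genus $1$ curve therefore defines an element of the Tate--Shafarevich group of its Jacobian. The order of this element is the \emph{period} of the curve, and the curve violates the Hasse principle exactly when its period exceeds $1$. Our main result is that counterexamples of each period occur in algebraic families.

\begin{theorem}
\label{thm:main}
For every integer $n \geq 2$ there exist a number field $K$, a smooth projective surface $X/K$, and a morphism $X \to \bbP^1_K$ such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the generic fibre is a genus $1$ curve with non-constant $j$-invariant, and
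\item for every $s \in \bbP^1(K)$ the fibre $X_s$ is a smooth, everywhere locally soluble genus $1$ curve of period $n$.
\end{enumerate}
When $n = 5$ we may take $K = \bbQ$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} is unconditional. For general $n$ the field $K$ depends on $n$, and we do not make it explicit. To take $K = \bbQ$ for all $n$ one would in particular need an elliptic curve $E/\bbQ$ with $\Sha(E/\bbQ)[p] \neq 0$ for each prime $p$. The existence of such curves is an open problem, which we do not solve.
\end{remark}

Algebraic families of non-zero elements of Tate--Shafarevich groups were first constructed by Colliot-Th\'el\`ene and Poonen~\cite{CTP}. They gave two examples over $\bbQ$, one consisting of torsors under abelian surfaces and the other of plane cubics. The latter is the case $n = 3$ of Theorem~\ref{thm:main}, and was made explicit by Poonen~\cite{Poo}. Families of hyperelliptic curves violating the Hasse principle have since been found (see e.g., \cite{DQ}). Individual elements of any given order are known to exist over suitable number fields by work of Clark and Sharif~\cite{CS} (see also \cite{Cre}), and elements of order $5$ and $7$ over $\bbQ$ were exhibited by Fisher~\cite{Fis}.

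The plane cubics of Colliot-Th\'el\`ene and Poonen are hyperplane sections of a cubic surface which violates the Hasse principle. This approach cannot go beyond degree $4$, since del Pezzo surfaces of degree at least $5$ satisfy the Hasse principle. Descent by isogeny is also limited to small $n$, since the modular curve $X_0(n)$ has positive genus for $n > 25$. We know of no earlier pencil as in Theorem~\ref{thm:main}, over any number field, with $n \geq 5$.

We instead begin with a single element of a Tate--Shafarevich group and deform it. We write $\widehat{A}$ for the dual of an abelian scheme $A$, we indicate fibres and specialisations by subscripts, and we denote the Cassels--Tate pairing by $\langle \, , \rangle$. All cohomology is \'etale.

\begin{theorem}
\label{thm:deform}
Let $K$ be a number field, let $V \subset \bbP^1_K$ be an open subscheme containing $0$, and let $A/V$ be an abelian scheme. Let $G \subset \Sha(A_0/K)$ and $G' \subset \Sha(\widehat{A}_0/K)$ be finite subgroups. For every sufficiently large integer $d$ there exist
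\begin{enumerate}[label=\textnormal{(\roman*)}]
\item an extension $L/K$ of degree $d$,
\item a non-constant morphism $\psi \colon \bbP^1_L \to \bbP^1_L$, \'etale above the complement of $V$, with $\psi(0) = 0$ and $\psi(\bbP^1(L)) \subset V(L)$, and
\item homomorphisms $G \to H^1(\psi^{-1}V, \psi^*A)$ and $G' \to H^1(\psi^{-1}V, \psi^*\widehat{A})$, written $x \mapsto \tilde{x}$ and $y \mapsto \tilde{y}$, whose specialisations at $0$ are the restriction maps from $K$ to $L$,
\end{enumerate}
such that for all $x \in G$, $y \in G'$, and $s \in \bbP^1(L)$ we have
\begin{equation*}
\tilde{x}_s \in \Sha(A_{\psi(s)}/L), \qquad \tilde{y}_s \in \Sha(\widehat{A}_{\psi(s)}/L), \qquad \text{and} \qquad \langle \tilde{x}_s, \tilde{y}_s \rangle = d \, \langle x, y \rangle .
\end{equation*}
\end{theorem}

The difficulty in such a statement is that the bad primes of the fibres vary with $s$, and we have no control over them. The following condition makes these primes harmless.

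\begin{defn}
\label{defn:split}
Let $U$ be a dense open subscheme of the projective line over a number field, and let $B/U$ be a smooth commutative group scheme. A class in $H^1(U, B)$ is \emph{split at the boundary} if, for each closed point $c \notin U$, it vanishes over the fraction field of the henselisation of $\bbP^1$ at $c$.
\end{defn}

To construct classes which are split at the boundary we degenerate $\bbP^1$ to a comb. The handle of the comb carries the given torsor as a constant family, and the teeth carry the abelian scheme $A$ with its trivial torsor. The resulting class extends to nearby smooth fibres, which are parametrised by a curve with a $K$-rational point, and $L$ is the residue field of a closed point on this curve. The idea of smoothing a Galois-stable comb is due to Koll\'ar~\cite{Kol}. It was applied to Galois covers with a prescribed fibre by Colliot-Th\'el\`ene~\cite{CT}, and is close to Harbater's patching~\cite{Harb} (see also \cite{MB}).

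We then show, using a Brauer class on the total space, that after a ramified base change the Cassels--Tate pairing of two such classes depends only on the position of the parameter at finitely many places. As in \cite{CTP}, a final base change moves all of $\bbP^1(L)$ close to $0$ at those places. Since the pairing certifies that each fibre is non-trivial, we never need to bound a Mordell--Weil rank.

Theorem~\ref{thm:deform} also applies to quadratic twists. It is conjectured in \cite[Conjecture~1.1]{BKLS} that a positive proportion of the quadratic twists of a non-zero abelian variety have an element of order $n$ in their Tate--Shafarevich group. We obtain infinitely many such twists after a finite extension.

\begin{coro}
\label{coro:twists}
Let $A_0$ be a non-zero abelian variety over a number field and let $n \geq 2$. There is a finite extension $L$ of the ground field such that $\Sha(A_0^D/L)$ has an element of order $n$ for infinitely many $D \in L^\times/L^{\times 2}$.
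\end{coro}

\subsection{Outline of the paper}
In Section~\ref{sec:pairing} we recall Manin's description of the Cassels--Tate pairing, and use it to find a pair of classes whose pairing has order $n$. Section~\ref{sec:comb} contains the deformation argument, and Section~\ref{sec:constant} treats the variation of the pairing in a family. These are combined in Section~\ref{sec:proofs}. The pencil of period $5$ over $\bbQ$ is constructed in Section~\ref{sec:five}.

\section{The Brauer group and the Cassels--Tate pairing}
\label{sec:pairing}

We write $\Br(X) = H^2(X, \bbG_m)$. For residues, purity, Faddeev's exact sequence, and the local constancy of evaluation maps we refer to \cite{CTS}.

\subsection{Brauer classes on a torsor}
Let $A$ be an abelian variety over a field $K$ of characteristic zero, and let $X$ be a torsor under $A$. There is a canonical isomorphism $\widehat{A}(\overline{K}) \cong \Pic^0(X_{\overline{K}})$, and the Hochschild--Serre spectral sequence gives an exact sequence
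\begin{equation*}
\ker\big(\Br(X) \to \Br(X_{\overline{K}})\big) \longrightarrow H^1(K, \Pic(X_{\overline{K}})) \longrightarrow H^3(K, \bbG_m).
\end{equation*}
We say that an element $\cA$ of the group on the left \emph{represents} $y \in H^1(K, \widehat{A})$ if $\cA$ and $y$ have the same image in the middle group. For a number field $K$ we have
\begin{equation}
\label{eq:H3}
H^3(K, \bbG_m) = 0 \qquad \text{and} \qquad H^3(K, \bbZ) = 0
\end{equation}
(see \cite[\S I.4]{ADT}). In particular, over a number field every $y$ is represented by some $\cA$.

\begin{lemma}
\label{lemma:manin}
Let $x \in H^1(K, A)$ be the class of $X$, and suppose that $\cA$ represents $y \in H^1(K, \widehat{A})$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $K$ is a $p$-adic field and $z$ is a zero-cycle of degree $0$ on $X$, then $\inv \cA(z)$ is, up to sign, the Tate pairing of $y$ with the image $\alb(z) \in A(K)$ of $z$ under the Albanese map.
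\item If $K$ is a number field, $x \in \Sha(A/K)$, and $y \in \Sha(\widehat{A}/K)$, then for any points $P_v \in X(K_v)$ we have
\begin{equation*}
\langle x, y \rangle = \sum_v \inv_v \cA(P_v),
\end{equation*}
once the sign of the Cassels--Tate pairing is suitably normalised.
\end{enumerate}
\end{lemma}

\begin{proof}
For curves, (i) is due to Lichtenbaum~\cite{Lic}. The general case follows by functoriality, on restricting to a smooth geometrically integral curve in $X$ which contains the support of $z$. Part (ii) is Manin's theorem~\cite{Man}, see \cite[Theorem~6.2.3]{Sko}.
\end{proof}

It follows from (ii) that for a finite extension $L/K$ we have
\begin{equation}
\label{eq:res}
\langle x_L, y_L \rangle = [L:K] \, \langle x, y \rangle .
\end{equation}

\subsection{A pairing of order \texorpdfstring{$n$}{n}}
Torsors can be made everywhere locally soluble by a ramified extension of the ground field, as in \cite{CS,Cre}. We need to do this while keeping track of the Cassels--Tate pairing.

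\begin{prop}
\label{prop:seed}
Let $A$ be a non-zero abelian variety over a number field $K$ and let $n \geq 2$. There exist a finite extension $L/K$ and elements of $\Sha(A/L)[n]$ and $\Sha(\widehat{A}/L)[n]$ whose Cassels--Tate pairing has order $n$.
\end{prop}

\begin{proof}
After enlarging $K$ we may assume that $\mu_n$, $A[2n]$, and $\widehat{A}[n]$ are constant. Choose homomorphisms $i \colon \mu_n \to A[n]$ and $i' \colon \mu_n \to \widehat{A}[n]$ such that the Weil pairing pulls back to a perfect pairing $\mu_n \times \mu_n \to \mu_n$. Fix a finite place $v \nmid n$ of good reduction, an element $a \in K^\times$ of valuation $1$ at $v$, and a unit $u$ generating the cyclic group $\cO_v^\times/\cO_v^{\times n}$ of order $n$. We identify $H^1(K, \mu_n)$ with $K^\times/K^{\times n}$, and we let $x \in H^1(K, A)[n]$ and $y \in H^1(K, \widehat{A})[n]$ be the images of $i_*(a)$ and $i'_*(a)$.

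Let $\Sigma$ consist of the archimedean places, the places of bad reduction, and the places at which $n$ or $a$ is not a unit. By weak approximation there exists $b \in K^\times$ with
\begin{equation*}
b \in u a K_v^{\times n} \qquad \text{and} \qquad b \in a K_w^{\times n} \ \text{ for all } w \in \Sigma \setminus \{v\}.
\end{equation*}
The fields $L = K(b^{1/n})$ and $L' = K(a^{1/n})$ are cyclic of degree $n$ over $K$ and totally ramified at $v$.

At a finite place of good reduction not dividing $n$, the image of the Kummer map $\delta$ is the group of unramified classes. Hence $x$ and $y$ are locally trivial outside $\Sigma$. At the places of $L$ above $\Sigma \setminus \{v\}$ the element $a$ is an $n$th power. At the place above $v$ it agrees with the unit $u^{-1}$ up to an $n$th power. Therefore $x_L \in \Sha(A/L)$ and $y_L \in \Sha(\widehat{A}/L)$.

Let $\pi \colon X \to A$ be the $n$-covering attached to $i_*(a)$. Thus $X$ has class $x$, we have $\pi(P + R) = \pi(P) + nR$, and the fibre above a point $Q$ is an $A[n]$-torsor of class $i_*(a) + \delta(Q)$. Choose $Q \in A(K_v)$ with $\delta(Q) = i_*(u)$. Then there are points $P' \in X(L')$ and $P \in X(L_v)$ with $\pi(P') = 0$ and $\pi(P) = Q$.

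We form an adelic point of $X_L$ as follows. Above $v$ we take $P$. Above $w \in \Sigma \setminus \{v\}$ we take the image of $P'$ under an isomorphism $L' \otimes K_w \cong L \otimes K_w$. Elsewhere we take any points. Pushing forward gives a zero-cycle $z_w$ of degree $n$ on $X_{K_w}$ for each place $w$ of $K$, and $P'$ gives a zero-cycle $z$ of degree $n$ on $X$. Let $\cA \in \Br(X)$ represent $y$. By Lemma~\ref{lemma:manin}(ii), and global reciprocity applied to $\cA(z)$, we have
\begin{equation*}
\langle x_L, y_L \rangle = \sum_w \inv_w \cA(z_w) = \sum_w \inv_w \cA(z_w - z).
\end{equation*}
The terms with $w \in \Sigma \setminus \{v\}$ vanish since $z_w = z$, and those with $w \notin \Sigma$ vanish by Lemma~\ref{lemma:manin}(i).

It remains to compute the term at $v$. The map $\sigma \mapsto \sigma P - P$ is a homomorphism $\Gal(L_v/K_v) \to A[n]$, so the sum of its values is killed by $2$. The same holds for $P'$. Hence for some $R \in A[2]$ we have
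\begin{equation*}
\alb(z_v - z) = n(P - P') + R = Q + R.
\end{equation*}
Since $A[2n]$ is constant, $R$ lies in $nA(K_v)$ and pairs trivially with $y$. By Lemma~\ref{lemma:manin}(i) we obtain $\langle x_L, y_L \rangle = \pm \inv_v \big( i_*(u) \cup i'_*(a) \big)$. This has the same order as the $n$th power Hilbert symbol $(u, a)_v$, namely $n$.
\end{proof}

\section{Deforming torsors along a comb}
\label{sec:comb}

\begin{prop}
\label{prop:comb}
Let $K$ be a number field, let $V \subset \bbP^1_K$ be an open subscheme containing $0$, let $M/V$ be a finite \'etale commutative group scheme, and let $\xi \in H^1(K, M_0)$. For every sufficiently large $d$ there exist an extension $L/K$ of degree $d$, a non-constant morphism $\varphi \colon \bbP^1_L \to \bbP^1_L$, and a class $\Xi \in H^1(\varphi^{-1}V, \varphi^*M)$ such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $\varphi(0) = 0$ and $\varphi$ is \'etale above the complement of $V$, and
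\item $\Xi_0 = \xi_L$ and $\Xi$ is split at the boundary.
\end{enumerate}
\end{prop}

We give the proof in three steps.

\subsection{The comb}
Choose a monic irreducible polynomial $g \in K[t]$ of degree $k \geq 2$ such that $\xi$ vanishes over the field $K' = K[t]/(g)$. Consider the rational functions
\begin{equation*}
\varphi_\eps(t) = \frac{\eps t}{g(t)}.
\end{equation*}
Write $t = t_1/t_0$ and $\lambda = \lambda_1/\lambda_0$ for the coordinates on two copies of $\bbP^1$, and $g(t_0, t_1)$ for the homogenisation of $g$. Let $\cP \subset \bbP^1_t \times \bbP^1_\lambda \times \bbA^1_\eps$ be the closed subscheme
\begin{equation*}
\cP : \ g(t_0, t_1) \, \lambda_1 = \eps \, t_0^{k-1} t_1 \lambda_0 ,
\end{equation*}
which is proper over $\bbA^1_\eps$. The forms $g(t_0,t_1)$ and $t_0^{k-1}t_1$ have no common zero, so the fibre of $\cP$ above a point $\eps \neq 0$ is the graph of $\varphi_\eps$. We identify this fibre with the $t$-line.

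The fibre $\cP_0$ is the union of the handle $H = \{\lambda = 0\} \cong \bbP^1_K$ and the teeth $H' = \{g = 0\} \cong \bbP^1_{K'}$, and $H \cap H' \cong \Spec K'$. Setting $t = \lambda = 0$ defines a section $\iota$ of $\cP \to \bbA^1_\eps$, which meets $\cP_0$ in a point of $H$.

\subsection{Extending the torsor}
Let $j \colon V \to \bbP^1_\lambda$ be the inclusion and let $\cF$ be the pullback to $\cP$ of the extension by zero $j_! M$. The restriction of $\cF$ to $H$ is the pullback of $M_0$ from $\Spec K$, so $\xi$ defines a class $\xi_H \in H^1(H, \cF)$. The closed covering $\cP_0 = H \cup H'$ gives a Mayer--Vietoris sequence
\begin{equation*}
H^1(\cP_0, \cF) \longrightarrow H^1(H, \cF) \oplus H^1(H', \cF) \longrightarrow H^1(K', M_0).
\end{equation*}
By the choice of $g$, the pair $(\xi_H, 0)$ maps to zero on the right. It therefore comes from a class in $H^1(\cP_0, \cF)$.

Let $R$ be the henselisation of $\bbA^1_\eps$ at $0$, which has residue field $K$. For a torsion sheaf on a scheme proper over a henselian local ring, restriction to the closed fibre is an isomorphism on cohomology \cite[Corollary~VI.2.7]{EC}. Our class therefore extends to a class $\Theta \in H^1(\cP_R, \cF)$. The classes $\iota^*\Theta$ and $\xi$ in $H^1(R, M_0)$ agree at the closed point, so they are equal.

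Since cohomology commutes with the limit defining $R$, there is a connected \'etale neighbourhood $T \to \bbA^1_\eps$, with a point $o \in T(K)$ above $0$, such that $\Theta$ comes from a class $\Theta_T \in H^1(\cP_T, \cF)$ satisfying
\begin{equation}
\label{eq:section}
\iota^*\Theta_T = \xi \quad \text{in } H^1(T, M_0).
\end{equation}

\subsection{Specialising}
The smooth connected curve $T$ has a rational point, so it is geometrically integral. Let $d$ be any integer greater than twice its genus. By Riemann--Roch there is a function on the smooth completion of $T$ whose polar divisor is $d \cdot o$. Applying Hilbert's irreducibility theorem to this function shows that $T$ has infinitely many closed points of degree $d$.

The poles of $\varphi_1$ are simple, and $0 \in V$. It follows that, for all but finitely many $\eps \in \overline{K}^\times$, the morphism $\varphi_\eps = \eps \varphi_1$ is \'etale above the complement of $V$. Choose a closed point $\theta \in T$ of degree $d$ for which $\eps(\theta)$ is non-zero and has this property. Let $L$ be the residue field of $\theta$ and let $\varphi = \varphi_{\eps(\theta)}$. Then (i) holds.

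The fibre of $\Theta_T$ at $\theta$ is a class in $H^1(\bbP^1_L, \varphi^* j_! M)$, and we take $\Xi$ to be its restriction to $\varphi^{-1}V$. By \eqref{eq:section} we have $\Xi_0 = \xi_L$. If $c \notin \varphi^{-1}V$, then the stalk of $\varphi^* j_! M$ at $c$ is zero, so this sheaf has no cohomology over the henselisation at $c$. Therefore $\Xi$ is split at the boundary. This proves Proposition~\ref{prop:comb}. \qed

\section{Proving the Cassels--Tate pairing is constant in a family}
\label{sec:constant}

Throughout this section $L$ is a number field, $U \subset \bbP^1_L$ is an open subscheme containing $0$, and $B/U$ is an abelian scheme.

\begin{prop}
\label{prop:constant}
Let $G \subset H^1(U, B)$ and $G' \subset H^1(U, \widehat{B})$ be finite subgroups whose elements are split at the boundary and specialise at $0$ to elements of $\Sha(B_0/L)$ and $\Sha(\widehat{B}_0/L)$ respectively. Then there is a non-constant morphism $\rho \colon \bbP^1_L \to \bbP^1_L$, \'etale above the complement of $U$ and with $\rho(0) = 0$, such that every $t \in \rho(\bbP^1(L))$ lies in $U(L)$ and satisfies
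\begin{equation}
\label{eq:constant}
x_t \in \Sha(B_t/L), \qquad y_t \in \Sha(\widehat{B}_t/L), \qquad \text{and} \qquad \langle x_t, y_t \rangle = \langle x_0, y_0 \rangle
\end{equation}
for all $x \in G$ and $y \in G'$.
\end{prop}

After a change of coordinate fixing $0$ we may assume that $\infty \in U$, and we set $U^\circ = U \setminus \{\infty\}$. Fix $x \in G$ and $y \in G'$. If $m$ kills $x$, then $x$ comes from a torsor $Z$ under $B[m]$, and so is the class of the smooth proper $U$-scheme $X = (Z \times_U B)/B[m]$. In the same way $y$ is the class of a torsor $Y \to U$. We write $f \colon X^\circ \to U^\circ$ for the restriction of $X$ to $U^\circ$.

Let $c \notin U$ be a closed point. Since $x$ and $y$ are split at the boundary, we may choose
\begin{itemize}
\item a connected curve $W_c$, \'etale over $\bbP^1_L$, with a point $c'$ above $c$ having the same residue field, such that $W_c \setminus \{c'\}$ maps into $U^\circ$, and
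\item $U$-morphisms $\sigma_c \colon W_c \setminus \{c'\} \to X$ and $\tau_c \colon W_c \setminus \{c'\} \to Y$.
\end{itemize}

\subsection{A Brauer class on the total space}
The use of \eqref{eq:H3} in the next lemma is familiar from the fibration method (cf.~\cite{Har}).

\begin{lemma}
\label{lemma:brauer}
There exists $\cA \in \Br(X^\circ)$ such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item for each $t \in U^\circ(L)$ the restriction of $\cA$ to $X_t$ represents $y_t$, and
\item for each $c \notin U$ the class $\sigma_c^* \cA$ extends to an element of $\Br(W_c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The curve $U^\circ_{\overline{L}}$ is open in the affine line, so $H^q(U^\circ_{\overline{L}}, \bbG_m) = 0$ for $q \geq 1$. As a Galois module, its group of units is the direct sum of $\overline{L}^\times$ and the permutation module on the functions $t - \alpha$, where $\alpha$ runs over the geometric points outside $U$. By Shapiro's lemma and \eqref{eq:H3} we have
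\begin{equation*}
H^3(U^\circ, \bbG_m) \cong H^3(L, \bbG_m) \oplus \bigoplus_{c \notin U} H^3(L(c), \bbZ) = 0.
\end{equation*}
Since $f_* \bbG_m = \bbG_m$, the Leray spectral sequence now gives a surjection
\begin{equation*}
\ker\big( \Br(X^\circ) \to H^0(U^\circ, R^2 f_* \bbG_m) \big) \longrightarrow H^1(U^\circ, R^1 f_* \bbG_m).
\end{equation*}
The canonical isomorphism $\widehat{B} \cong \Pic^0_{X/U}$ sends $y$ to a class on the right, and we let $\cA$ be a preimage. Then (i) holds by the functoriality of the spectral sequence.

Let $r_c \in H^1(L(c), \bbQ/\bbZ)$ be the residue of $\sigma_c^*\cA$ at $c'$. By Faddeev's exact sequence the residues of an element of $\Br(L(t))$ at the closed points of $\bbA^1_L$ may be prescribed arbitrarily, provided almost all are zero. Hence there exists $\beta \in \Br(U^\circ)$ with residue $r_c$ at each $c \notin U$. Replacing $\cA$ by $\cA - f^*\beta$ preserves (i) and makes each $r_c$ vanish, which gives (ii).
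\end{proof}

\subsection{Evaluating at almost all places}
The class $\cA$ may be ramified along the fibre $X_\infty$, in which case the primes dividing the denominator of $t$ can contribute to $\langle x_t, y_t \rangle$. We remove this contribution by taking $t$ to be a perfect power. Note that $\Br(X^\circ)$ is a torsion group, since $X^\circ$ is regular.

\begin{lemma}
\label{lemma:almost-all}
Let $e$ be a positive integer with $e\cA = 0$. There is a finite set $S$ of places of $L$ with the following property. If $u \in L$ is such that $t = u^e$ lies in $U(L)$, and if $v \notin S$, then $Y_t(L_v) \neq \emptyset$ and there is a point $P_v \in X_t(L_v)$ with $\cA(P_v) = 0$.
\end{lemma}

\begin{proof}
Let $U_1$, $X_1$, and $Y_1$ be the pullbacks of $U$, $X$, and $Y$ under $u \mapsto u^e$. The variety $X_1$ is smooth, and $X_1 \to X$ has ramification index $e$ along the fibre above $\infty$. The residue of the pullback of $\cA$ along this fibre is therefore $e$ times the residue of $\cA$, which is zero. By purity the pullback of $\cA$ extends to a class $\cA_1 \in \Br(X_1)$.

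Choose $S$ to contain the archimedean places, and so large that the following hold over the ring $\cO$ of $S$-integers.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item Let $\cU_1 \subset \bbP^1_{\cO}$ be the complement of the closure of $\bbP^1_L \setminus U_1$. Then $X_1$ and $Y_1$ extend to torsors $\mathcal{X}_1$ and $\mathcal{Y}_1$ under abelian schemes over $\cU_1$, and $\cA_1$ extends to $\mathcal{X}_1$.
\item For each $c \notin U$ the curve $W_c$ extends to a scheme $\cW_c$ \'etale over $\bbP^1_{\cO}$, the inclusion of the closure of $c$ in $\bbP^1_{\cO}$ lifts to $\cW_c$, and $\sigma_c^*\cA$ extends to $\cW_c$.
\end{enumerate}

Let $v \notin S$. If $u \in \cU_1(\cO_v)$, then the fibres of $\mathcal{X}_1$ and $\mathcal{Y}_1$ above $u$ have $\cO_v$-points, by Lang's theorem and Hensel's lemma. At such a point of $\mathcal{X}_1$ the value of $\cA_1$ lies in $\Br(\cO_v) = 0$.

Otherwise the reduction of $t$ modulo $v$ lies on the closure of some $c \notin U$. By (b) this reduction lifts to $\cW_c$, and so by Hensel's lemma $t$ lifts to a point $w \in \cW_c(\cO_v)$. Since $t \in U(L)$, the corresponding $L_v$-point of $W_c$ does not map to $c'$. We therefore obtain points $\tau_c(w) \in Y_t(L_v)$ and $P_v = \sigma_c(w) \in X_t(L_v)$, and $\cA(P_v) = (\sigma_c^*\cA)(w)$ again lies in $\Br(\cO_v) = 0$.
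\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:constant}]
For each of the finitely many pairs $(x, y) \in G \times G'$ choose $\cA$ as in Lemma~\ref{lemma:brauer}. Let $e$ be a positive integer killing all of these classes. Let $S$ be a finite set of places, containing at least one finite place, for which Lemma~\ref{lemma:almost-all} holds for every pair. Let $S'$ be the set of non-complex places in $S$.

Fix a pair $(x,y)$. For each $v \in S'$ the varieties $X_0$ and $Y_0$ have $L_v$-points, and we choose $Q_v \in X_0(L_v)$. The morphisms $X \to U$ and $Y \to U$ are smooth, and the evaluation of $\cA$ is locally constant. So there is a neighbourhood $\Omega_v \subset U^\circ(L_v)$ of $0$ such that, for $t \in \Omega_v$, we have $Y_t(L_v) \neq \emptyset$ and $\cA$ takes the value $\cA(Q_v)$ at some point of $X_t(L_v)$. We may take the same $\Omega_v$ for every pair.

Suppose that $u \in L$ and that $t = u^e$ lies in $\Omega_v$ for all $v \in S'$. Then $t \in U^\circ(L)$, and by Lemma~\ref{lemma:almost-all} the torsors $X_t$ and $Y_t$ are everywhere locally soluble. Computing the pairing by Lemma~\ref{lemma:manin}(ii), with the local points just found, gives
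\begin{equation*}
\langle x_t, y_t \rangle = \sum_{v \in S'} \inv_v \cA(Q_v).
\end{equation*}
This applies in particular to $u = 0$, so \eqref{eq:constant} holds for every such $t$.

By weak approximation there exists $a \in L$ which is not a square in $L_v$ for any $v \in S'$. The function $s/(s^2 - a)$ has no pole on the compact set $\bbP^1(L_v)$, and so is bounded there. Hence if $\gamma \in L^\times$ is sufficiently small at each $v \in S'$, then
\begin{equation*}
\rho(s) = \left( \frac{\gamma s}{s^2 - a} \right)^{e}
\end{equation*}
maps $\bbP^1(L_v)$ into $\Omega_v$ for each $v \in S'$. Then $\rho(0) = 0$ and every $t \in \rho(\bbP^1(L))$ satisfies \eqref{eq:constant}. The branch points of $\rho$ lie among $0$, $\infty$, and $(\pm \gamma / (2\sqrt{-a}))^e$. There are infinitely many choices of $\gamma$, and for all but finitely many of them these points lie in $U$.
\end{proof}

\section{Proving \texorpdfstring{Theorems~\ref{thm:main} and~\ref{thm:deform}}{the main theorems}}
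\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:deform}]
Write $G$ and $G'$ as direct sums of cyclic groups, with generators $x_i$ and $y_k$ of orders $m_i$ and $n_k$. By the Kummer sequence these generators lift to $H^1(K, A_0[m_i])$ and $H^1(K, \widehat{A}_0[n_k])$. Together the lifts form a class $\xi \in H^1(K, M_0)$, where
\begin{equation*}
M = \prod_i A[m_i] \times \prod_k \widehat{A}[n_k].
\end{equation*}
For $d$ sufficiently large, let $L$, $\varphi$, and $\Xi$ be given by Proposition~\ref{prop:comb}, and put $U = \varphi^{-1}V$ and $B = \varphi^*A$. The components of $\Xi$ give classes in $H^1(U, B)[m_i]$ and $H^1(U, \widehat{B})[n_k]$, and hence homomorphisms $G \to H^1(U, B)$ and $G' \to H^1(U, \widehat{B})$. Their specialisations at $0$ are the restriction maps, and every class in their images is split at the boundary.

Let $\rho$ be the morphism obtained by applying Proposition~\ref{prop:constant} to these images. We take $\psi = \varphi \circ \rho$, and we define $\tilde{x}$ and $\tilde{y}$ by pulling back along $\rho$. The conditions on $\psi$ follow from those on $\varphi$ and $\rho$. The remaining assertions follow from \eqref{eq:constant} and \eqref{eq:res}.
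\end{proof}

Now let $A/V$ be any abelian scheme of positive relative dimension as in Theorem~\ref{thm:deform}, and let $n \geq 2$. By Proposition~\ref{prop:seed}, after a finite extension of $K$ there are classes $x \in \Sha(A_0/K)[n]$ and $y \in \Sha(\widehat{A}_0/K)[n]$ with $\langle x, y \rangle$ of order $n$. We apply Theorem~\ref{thm:deform} to the groups they generate, with $d$ coprime to $n$. For every $s \in \bbP^1(L)$ the class $\tilde{x}_s$ is killed by $n$, and $\langle \tilde{x}_s, \tilde{y}_s \rangle$ has order $n$. Since the pairing is bilinear, it follows that
\begin{equation}
\label{eq:order}
\tilde{x}_s \in \Sha(A_{\psi(s)}/L) \text{ has order exactly } n \text{ for every } s \in \bbP^1(L).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for the last assertion]
Take $A$ to be the family of elliptic curves $y^2 = x^3 + x + \lambda$ over the open set $V \subset \bbA^1_{\bbQ}$ where $4 + 27\lambda^2 \neq 0$. With $L$, $\psi$, and $\tilde{x}$ as in \eqref{eq:order}, let $X \to \bbP^1_L$ be a smooth projective surface which restricts over $\psi^{-1}V$ to the torsor with class $\tilde{x}$. The $j$-invariant is non-constant, since this is true of both $\psi$ and the $j$-invariant of $A$. Every point of $\bbP^1(L)$ lies in $\psi^{-1}V$, so (ii) follows from \eqref{eq:order}. The required field is $L$.
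\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:twists}]
Take $A$ to be the quadratic twist of $A_0$ by $1 + \lambda$ over $V = \bbA^1 \setminus \{-1\}$. By \eqref{eq:order} the group $\Sha(A_0^D/L)$ has an element of order $n$ whenever $D = 1 + \psi(s)$ with $s \in \bbP^1(L)$. Since $\psi$ is \'etale above $-1$, the function $1 + \psi$ has a simple zero, and so is not a constant multiple of a square. By Hilbert's irreducibility theorem its values lie in infinitely many square classes.
\end{proof}

\section{A pencil of period \texorpdfstring{$5$ over $\bbQ$}{5 over Q}}
\label{sec:five}

It remains to prove the last assertion of Theorem~\ref{thm:main}. Proposition~\ref{prop:constant} does not enlarge the ground field, so we only need substitutes over $\bbQ$ for Propositions~\ref{prop:seed} and~\ref{prop:comb}. The universal elliptic curve with a point of order $5$ is
\begin{equation*}
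E : y^2 + (1 - \lambda)xy - \lambda y = x^3 - \lambda x^2 ,
\end{equation*}
with marked point $(0,0)$. It is smooth over the open set $V \subset \bbA^1_{\bbQ}$ where $\lambda(\lambda^2 - 11\lambda - 1) \neq 0$. Let $E'/V$ be the quotient of $E$ by the subgroup generated by $(0,0)$. The kernel of the dual isogeny $E' \to E$ is $\mu_5$.

The isogeny class \texttt{570l} in Cremona's tables~\cite{Crem} contains a curve of rank $0$ with a rational point of order $5$ and trivial Tate--Shafarevich group, whose quotient by that point has Tate--Shafarevich group of order $25$. These orders are unconditional, since the Birch and Swinnerton-Dyer formula is proved for elliptic curves of rank at most $1$ and conductor less than $5000$ \cite{CM}. So there exists $\lambda_0 \in V(\bbQ)$ with
\begin{equation*}
\Sha(E_{\lambda_0}/\bbQ) = 0 \qquad \text{and} \qquad |\Sha(E'_{\lambda_0}/\bbQ)| = 25.
\end{equation*}
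Every element of $\Sha(E'_{\lambda_0}/\bbQ)$ is killed by the dual isogeny, and therefore comes from $H^1(\bbQ, \mu_5)$. The Cassels--Tate pairing is non-degenerate on a finite Tate--Shafarevich group, so we may choose $a, b \in \bbQ^\times$ whose images lie in $\Sha(E'_{\lambda_0}/\bbQ)$ and pair non-trivially. Viewing $a$ and $b$ as constant classes in $H^1(V, \mu_5)$, we obtain classes $x, y \in H^1(V, E')[5]$.

We claim that $x$ and $y$ satisfy the condition of Definition~\ref{defn:split} at $\lambda = 0$ and $\lambda = \infty$. Since the torsors are smooth, by Hensel's lemma it suffices to check this over the completion $F \cong \bbQ((z))$. The curve $E$ has split multiplicative reduction at both points, with reductions $y^2 \pm xy = x^3$, so there is a Tate uniformisation $\overline{F}^\times \to E(\overline{F})$. As $F$ contains no primitive fifth root of unity, the image of $\mu_5 \subset \overline{F}^\times$ is not the subgroup generated by $(0,0)$. It therefore maps isomorphically onto the kernel of $E' \to E$. Hence $H^1(F, \mu_5) \to H^1(F, E')$ factors through $H^1(F, \bbG_m) = 0$, which proves the claim.

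The rest of the boundary consists of the roots $\alpha$ and $\bar{\alpha}$ of $\lambda^2 - 11\lambda - 1$, which are conjugate in $k = \bbQ(\sqrt{5})$. Let $\theta$ be a primitive element over $\bbQ$ for a field $N = k(a^{1/5}, b^{1/5})$. Put $h(t) = \Nm_{N/k}(1 - \theta t) \in k[t]$, and let $\bar{h}$ be its conjugate. The polynomial $h\bar{h}$ is irreducible over $\bbQ$, and $\bbQ[t]/(h\bar{h}) \cong N$. Define a non-constant rational function $\varphi$ by
\begin{equation*}
\frac{\varphi(t) - \alpha}{\varphi(t) - \bar{\alpha}} = \frac{\lambda_0 - \alpha}{\lambda_0 - \bar{\alpha}} \cdot \frac{h(t)}{\bar{h}(t)} .
\end{equation*}
Conjugating and inverting this equation shows that $\varphi \in \bbQ(t)$, and $\varphi(0) = \lambda_0$. The only closed point above $\{\alpha, \bar{\alpha}\}$ is $\{h\bar{h} = 0\}$. The henselisation there contains a copy of $N$, in which $a$ and $b$ are fifth powers.

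The classes $\varphi^*x$ and $\varphi^*y$ on $U = \varphi^{-1}V$ are therefore split at the boundary. Applying Proposition~\ref{prop:constant} over $\bbQ$ gives a non-constant $\rho \in \bbQ(s)$ such that, for every $s \in \bbP^1(\bbQ)$, the specialisations of $x$ and $y$ at $\varphi(\rho(s))$ are everywhere locally trivial and pair non-trivially. In particular each of these specialisations of $x$ has order $5$. Since $E'$ has non-constant $j$-invariant, a smooth projective model of the torsor with class $(\varphi \circ \rho)^*x$ is the required surface. \qed

\end{document}
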